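\documentclass[11pt,a4paper]{article}
\usepackage{fullpage,times}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}

\newcommand{\flsr}{\ensuremath{f^{\mathrm{LSR}}}}
\newcommand{\fcsr}{\ensuremath{f^{\mathrm{CSR}}}}
\newcommand{\LB}{\textsc{Const+Dest Link Bribery}}
\newcommand{\PLB}{\textsc{Const+Dest \$Link Bribery}}
\newcommand{\LP}{\textsc{Label Path}}
\newcommand{\OPT}{\mathrm{OPT}}
\DeclareMathOperator{\out}{out}
\DeclareMathOperator{\con}{con}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\lab}{lab}

\title{Constructive+Destructive Link Bribery for Group Identification\\ with Few Target Agents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

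\begin{abstract}
In constructive+destructive link bribery, one changes individual qualifications so that all agents in a set $A^+$ become socially qualified and no agent in a set $A^-$ does. For the liberal-start-respecting and the consensus-start-respecting rule, Boehmer, Bredereck, Knop, and Luo proved tractability with respect to $|A^+|+|A^-|$ when one of the two sets is empty. They asked whether the general problem is fixed-parameter tractable, or at least in XP.

We settle this question. With unit prices, the problem is in XP with respect to $|A^+|$ alone, but it is W[SAT]-hard even if $|A^-|=1$. More generally, let $k=|A^+|$ and let $p$ be the highest price of inserting a qualification. For fixed $k$ and $p$ with $kp\ge5$, we solve instances with $n$ agents in time $O(n^{kp-1})$ for the liberal rule and $O(n^{kp})$ for the consensus rule. Lowering either exponent would yield an exponential speed-up for satisfiability of formulas and branching programs. Finally, the problem is W[2]-complete with respect to the budget and W[1]-complete with respect to the budget plus $|A^+|$.
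\end{abstract}

\section{Introduction}

The Open Lighthouse software project keeps its list of trusted developers by endorsement: the founder is trusted, and so is everyone endorsed by a trusted developer. One morning, several accounts on the list turn out to be hijacked. They have to go, while the three developers who sign releases have to stay. Every change of an endorsement takes some persuasion, so the project wants to change as few as possible. Withdrawing a minimum cut of endorsements removes the hijacked accounts, but it may strand the three signers. The founder can repair this with three new endorsements. Could a better choice of the cut save some of these repairs, and how hard is it to find out?

This is a bribery problem in \emph{group identification}, where a rule selects a set of socially qualified agents from the agents' opinions about each other~\cite{KR97}. We consider the two standard iterative rules, the \emph{liberal-start-respecting rule} (LSR) and the \emph{consensus-start-respecting rule} (CSR). In \emph{link bribery}, a briber with budget $\ell$ pays for each changed opinion. The \emph{constructive+destructive} goal is to make all agents in $A^+$ socially qualified and all agents in $A^-$ socially disqualified.

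Boehmer, Bredereck, Knop, and Luo~\cite{BBKL} introduced this goal and showed that it can be handled in polynomial time if the briber pays per agent. For link bribery, they gave a polynomial-time algorithm for $A^+=\emptyset$ and a fixed-parameter algorithm with respect to $|A^+|$ for $A^-=\emptyset$ (their Theorems~2 and~4). They left open the complexity of the combined problem with respect to $|A^+|+|A^-|$, including its membership in XP (end of their Section~3.2).

\subsection{Our Contributions}

We classify the problem for every combination of the parameters $|A^+|$, $|A^-|$, and $\ell$, for both rules, with and without prices. Table~\ref{t:sum} gives an overview. Throughout, $k=|A^+|$, and $p$ is the highest price of inserting a qualification. Thus $p=1$ for unit prices.

First, we solve the problem in time $2^{O((kp)^2)}n^{\max\{4,kp-1\}}$ for LSR and $2^{O((kp)^2)}n^{\max\{5,kp\}}$ for CSR (Theorem~\ref{th:alg}). Neither $|A^-|$, nor the budget, nor the deletion prices enter these bounds. As in the example, the optimum exceeds a minimum cut by at most $kp$, and the algorithm searches only this excess.

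Second, the unit-price problem is W[SAT]-hard with respect to $|A^+|$ even if $|A^-|=1$ (Corollary~\ref{co:hard}). So a single destructive target destroys the fixed-parameter tractability of the constructive problem, unless FPT${}={}$W[1]. In fact, the problem is equivalent to finding a path with few labels in a labeled digraph (Theorem~\ref{th:equiv}). Bounding $p$ is necessary too: with arbitrary prices, the case $|A^+|=|A^-|=1$ is NP-hard.

Third, for all $k$ and $p$ with $kp\ge5$, both exponents of our algorithm are optimal, unless satisfiability of nondeterministic branching programs with $\nu$ variables and size $M$ can be decided in time $2^{(1-\delta)\nu}M^{O(1)}$ for some $\delta>0$ (Theorem~\ref{th:tight}).

Fourth, a small budget does not restore tractability. The problem is W[1]-complete with respect to $\ell+|A^+|+|A^-|$ and W[2]-complete with respect to $\ell$ (Theorems~\ref{th:w1} and~\ref{th:member}).

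\begin{table}[t]
\centering\small
\begin{tabular}{@{}lll@{}}
\toprule
Parameter & Unit prices & Arbitrary prices\\
\midrule
$|A^-|$ & NP-hard for $A^-=\emptyset$ ($\dagger$) & NP-hard for $A^-=\emptyset$ ($\dagger$)\\
\midrule
$|A^+|$ & XP (Th.~\ref{th:alg}), W[SAT]-hard (Co.~\ref{co:hard}) & NP-hard for $|A^+|=1$ ($\ddagger$, Co.~\ref{co:hard})\\
\midrule
$|A^+|+p$ & as above & XP (Th.~\ref{th:alg}), W[SAT]-hard (Co.~\ref{co:hard})\\
\midrule
$\ell$ & W[2]-complete ($\dagger$, Th.~\ref{th:member}) & W[2]-complete ($\dagger$, Th.~\ref{th:member})\\
\midrule
$\ell+|A^+|$ & W[1]-complete (Th.~\ref{th:w1}, \ref{th:member}) & W[1]-complete (Th.~\ref{th:w1}, \ref{th:member})\\
\bottomrule
\end{tabular}
\caption{Constructive+destructive link bribery for LSR and CSR. All hardness results hold with $|A^-|\le1$, so adding $|A^-|$ to the parameter changes no entry. Hardness marked $\dagger$ is from~\cite{BBKL}. Hardness marked $\ddagger$ is essentially known from~\cite{DJAX,Duan}.}
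\label{t:sum}
\end{table}

\subsection{Related Work}

Yang and Dimitrov~\cite{YD} and Erd\'elyi, Reger, and Yang~\cite{ERY} began the study of control and bribery in group identification. Link bribery, also called microbribery, was studied independently in~\cite{BBKL} and by Erd\'elyi and Yang~\cite{EY}. Junker~\cite{J1,J2} surveyed the area and considered further rules and restrictions. We know of no progress on the question above.

If insertions are unaffordable and $|A^+|=|A^-|=1$, our problem becomes the directed \emph{connectivity-preserving minimum cut} problem. Duan et al.~\cite{DJAX} proved that it is NP-hard. Duan~\cite{Duan} extended this to planar acyclic digraphs and observed that the weighted problem can encode paths with few labels. Our first reduction also encodes labeled paths. The new obstacle is that, with unit prices, a single insertion can bypass the whole path. Galby, Sharma, and van der Steenhoven~\cite{GSS} proved W[1]-hardness of a related directed cut--uncut problem with respect to the cut size. Eiben and Kanj~\cite{EK} showed that finding a path with few colors is W[SAT]-hard and lies in W[P].

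Our algorithms use the important cuts of Marx~\cite{Marx} and the pushing argument of Marx and Razgon~\cite{MR}. The idea of measuring important cuts by their excess over the minimum cut is due to Razgon~\cite{Razgon}, who obtained $n^{O(g)}$ important separators of excess $g$ in undirected graphs.

Theorem~\ref{th:tight} uses the variable grouping of P\u{a}tra\c{s}cu and Williams~\cite{PW}. Abboud et al.~\cite{AHVW} proposed branching programs as a basis for fine-grained lower bounds. Recent preprints report that the Exponential Time Hypothesis is false~\cite{OAI}. None of our results assumes it or its strong form.

\subsection{Organization}

Section~\ref{se:prelim} contains the definitions and the known results that we use. In Section~\ref{se:targets}, we treat the parameters $|A^+|$ and $p$, starting with the algorithm and continuing with the lower bounds. Section~\ref{se:budget} deals with the budget. We conclude in Section~\ref{se:conc}.

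\section{Preliminaries}\label{se:prelim}

\subsection{Group Identification}

Let $A$ be a set of $n$ agents and $\varphi\colon A\times A\to\{-1,1\}$ a \emph{qualification profile}. Agent $a$ \emph{qualifies} $a'$ if $\varphi(a,a')=1$. These pairs are the arcs of the \emph{qualification graph}. Under \flsr, an agent is \emph{initially socially qualified} if it qualifies itself. Under \fcsr, it is initially socially qualified if all agents, including itself, qualify it. Under both rules, the \emph{socially qualified} agents are those reachable in the qualification graph from an initially socially qualified agent. Note that an agent who does not qualify itself is never initially socially qualified.

\subsection{Bribery Variants and Costs}

An instance of \PLB{} consists of $A$, $\varphi$, disjoint sets $A^+,A^-\subseteq A$, a budget $\ell$, and a positive integer price $\rho(a,a')$ for every ordered pair of agents. As in~\cite{BBKL}, prices are bounded by a polynomial in $n$. A bribery flips some entries of $\varphi$ and pays their prices. A flip to $1$ is an \emph{insertion}, and a flip to $-1$ is a \emph{deletion}. The bribery is \emph{successful} if afterwards all of $A^+$ and none of $A^-$ is socially qualified. Let $\OPT$ be the minimum cost of a successful bribery. The question is whether $\OPT\le\ell$. In \LB, all prices are $1$.

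We assume $k=|A^+|\ge1$, since the case $A^+=\emptyset$ is solved in~\cite{BBKL}. If no insertion is possible, we set $p=1$.

\subsection{Graph Algorithms and Parameterized Complexity}

For a vertex set $S$ of a digraph $D$, let $\delta_D(S)$ be the set of arcs leaving $S$. A path is \emph{inside} $S$ if all its vertices are in $S$. An integral maximum flow in an $n$-vertex digraph can be computed in time $O(n^3)$~\cite{Orlin}.

\begin{fact}[\cite{DW,EMV}]\label{f:steiner}
Given an $n$-vertex digraph with nonnegative arc lengths, a root, and $k$ terminals, an arc set of minimum total length containing a path from the root to every terminal can be found in time $O(3^kn+2^kn^2)$.
\end{fact}

Let $D$ be a digraph on a vertex set $V\supseteq A^-$ with positive integer arc weights. The \emph{weight} $w(S)$ of a set $S\subseteq V\setminus A^-$ is the total weight of $\delta_D(S)$. A \emph{$v$-region} is a set $R\subseteq V\setminus A^-$ with $v\in R$ such that every vertex of $R$ is reachable from $v$ inside $R$. It is \emph{important} if every $v$-region that strictly contains it has larger weight. If weights are viewed as parallel arcs, then the sets $\delta_D(R)$ of important $v$-regions are exactly the important $(\{v\},A^-)$-cuts. Weights above $b$ can be capped at $b+1$ in the next statement.

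\begin{fact}[{\cite[Chapter~8]{Cygan}}]\label{f:imp}
For each $v$, there are at most $4^b$ important $v$-regions of weight at most $b$. They can be listed in time $2^{O(b)}|V|^2$.
\end{fact}

We use the standard classes~\cite{FG}
\[
\mathrm{FPT}\subseteq\mathrm{W[1]}\subseteq\mathrm{W[2]}\subseteq\dots\subseteq\mathrm{W[SAT]}\subseteq\mathrm{W[P]}\subseteq\mathrm{XP}.
\]

A \emph{network} $N$ is a directed multigraph with two distinct vertices $\sigma,\tau$ and a label on every arc. Let $\lab(N)$ be the minimum number of distinct labels on a $\sigma$--$\tau$ path, or $\infty$ if there is no such path. Given $N$ and $d$, the problem \LP{} asks whether $\lab(N)\le d$.

A monotone formula becomes a network if we replace each variable by an arc with that label, conjunction by series composition, and disjunction by parallel composition. Then $\lab(N)$ is the minimum weight of a satisfying assignment. Weighted monotone formula satisfiability contains \textsc{Hitting Set} and is W[SAT]-complete~\cite{ADF}. Moreover, a set of $d$ labels is a certificate that can be checked in polynomial time. This gives the following.

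\begin{fact}[see also~\cite{EK}]\label{f:label}
\LP{} is NP-hard. With respect to $d$, it is W[SAT]-hard and in W[P].
\end{fact}

\begin{fact}[{\cite[Chapter~7]{FG}}]\label{f:logic}
Consider the problem of deciding whether a finite relational structure satisfies a given sentence, parameterized by the length of the sentence. With $\psi$ quantifier-free, it is in W[1] for sentences $\exists x_1\dots\exists x_j\,\psi$ and in W[2] for sentences $\exists x_1\dots\exists x_j\forall y\,\psi$.
\end{fact}

\section{Few Target Agents}\label{se:targets}

\subsection{Briberies as Cuts}

We first put both rules into a common form, using the auxiliary root for \flsr{} and the guessed root for \fcsr{} from~\cite{BBKL}. We define a loopless digraph $G=(V,E)$, a set of \emph{roots}, and a \emph{fee} $c_r$ for each root $r$. Ordered pairs of distinct vertices outside $E$ are called \emph{non-arcs}.
\begin{itemize}
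\item For \flsr, add a new vertex $r_0$ to the qualification graph and let the pair $(r_0,a)$ replace the pair $(a,a)$, with the same status and price. The pairs $(a,r_0)$ are non-arcs of price $1$ and will never be inserted. The only root is $r_0$, and its fee is $0$.
\item For \fcsr, let $G$ be the qualification graph without its loops. Every $r\in A\setminus A^-$ is a root. Its fee is the cost of making all agents qualify it.
\end{itemize}
For a root $r$, a set $S$ is \emph{admissible} if $\{r\}\cup A^+\subseteq S\subseteq V\setminus A^-$. Let $\out(S)$ be the total price of $\delta_G(S)$. Let $\con_r(S)$ be the minimum total price of non-arcs whose insertion makes all of $A^+$ reachable from $r$ inside $S$. Enlarging $S$ does not increase $\con_r(S)$.

\begin{lemma}\label{le:root}
$\OPT$ is the minimum of $c_r+\out(S)+\con_r(S)$ over all roots $r$ and all sets $S$ admissible for $r$.
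\end{lemma}
\begin{proof}
Given $r$ and $S$, pay the fee, delete $\delta_G(S)$, and insert a cheapest set of non-arcs for $\con_r(S)$. Afterwards, the socially qualified agents are exactly the agents reachable from $r$. For \fcsr, this holds because $r$ is initially socially qualified and qualifies every other such agent. These agents include $A^+$ and lie in $S$, so the bribery is successful.

Conversely, take a successful bribery. For \flsr, let $r=r_0$. For \fcsr, let $r$ be an agent who is qualified by everyone after the bribery. It exists because $A^+\ne\emptyset$, and it is not in $A^-$. The set $S$ of vertices reachable from $r$ after the bribery is admissible. The bribery pays $c_r$ for pairs with head $r$, deletes all of $\delta_G(S)$, and inserts the non-arcs on simple paths from $r$ to $A^+$ inside $S$. These three sets of flips are disjoint.
\end{proof}

Let $\lambda_r$ be the minimum of $\out(S)$ over all admissible $S$, and define the \emph{gap} $g_r=\ell-c_r-\lambda_r$. Call $r$ \emph{good} if some admissible $S$ satisfies $\out(S)+\con_r(S)\le\lambda_r+g_r$. By Lemma~\ref{le:root}, we have a yes-instance if and only if some root is good.

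A root with $g_r<0$ is not good. A root with $g_r\ge kp$ is good, since inserting the missing pairs $(r,a)$ with $a\in A^+$ shows that $\con_r(S)\le kp$ for every admissible $S$. So only roots with
\[
0\le g_r\le kp-1
\]
require any work.

To deal with them, we push cuts towards $A^-$. In a weighted digraph $D$, call $S\subseteq V\setminus A^-$ \emph{closed} if every $S'$ with $S\subsetneq S'\subseteq V\setminus A^-$ has larger weight. Every $S\subseteq V\setminus A^-$ is contained in a closed set of no larger weight: take an inclusion-maximal superset of weight at most $w(S)$. The next lemma is the pushing argument of~\cite{MR} in the form that we need.

\begin{lemma}\label{le:push}
Let $S$ be closed in $D$, let $v\in S$, and let $R$ be the set of vertices reachable from $v$ inside $S$. Then $R$ is an important $v$-region and $\delta_D(R)\subseteq\delta_D(S)$.
\end{lemma}
\begin{proof}
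By the definition of $R$, it is a $v$-region, and every arc leaving $R$ leaves $S$. Suppose that $R'\supsetneq R$ is a $v$-region with $w(R')\le w(R)$. Then $R'\not\subseteq S$. An arc leaving $S\cup R'$ either leaves $R'$ or has its tail in $S\setminus R'$. In the second case, it lies in $\delta_D(S)\setminus\delta_D(R)$. Hence $w(S\cup R')\le w(R')+w(S)-w(R)\le w(S)$, which contradicts the closedness of $S$.
\end{proof}

The cut $\delta_G(S)$ of an optimal bribery may be large. We therefore apply Lemma~\ref{le:push} in a residual graph, where the same cut has weight at most $g_r$.

Fix a root $r$ with $0\le g_r\le kp-1$, and drop the index $r$. Let $f$ be an integral maximum flow from $\{r\}\cup A^+$ to $A^-$ in $G$, with the prices of the arcs as capacities. Its value is $\lambda$. Let $\res(u,v)$ be the capacity of $(u,v)$, which is $0$ for a non-arc, minus $f(u,v)$, plus $f(v,u)$. Let $H$ be the digraph of all pairs with $\res(u,v)>0$, weighted by $\res$. The net flow out of an admissible set is $\lambda$, so
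\begin{equation}\label{eq:res}
\res(\delta_H(S))=\out(S)-\lambda\qquad\text{for every admissible }S.
\end{equation}

A \emph{key} of a vertex $v$ is an arc set $\delta_H(R)$, where $R$ is an important $v$-region of $H$ of weight at most $g$. Let $F$ be the union of all keys of all vertices. For $Z\subseteq F$, define
\[
L(Z)=\{v\mid Z\text{ is a key of }v\}\qquad\text{and}\qquad S(Z)=\bigcup_{Z'\subseteq Z}L(Z').
\]
By Fact~\ref{f:imp},
\begin{equation}\label{eq:size}
\sum_{Z\subseteq F}|L(Z)|\le4^g|V|\qquad\text{and}\qquad|F|\le g4^g|V|.
\end{equation}
Since $f$ is maximum, no vertex of $\{r\}\cup A^+$ reaches $A^-$ in $H$. Each of these vertices thus has the empty key, and every $S(Z)$ is admissible.

\begin{lemma}\label{le:keys}
The root $r$ is good if and only if some $Z\subseteq F$ satisfies $\res(Z)+\con(S(Z))\le g$.
\end{lemma}
\begin{proof}
$(\Rightarrow)$ Let $S$ be admissible with $\out(S)+\con(S)\le\lambda+g$. By~\eqref{eq:res}, we may enlarge $S$ to a set that is closed in $H$ without increasing either summand. Then $\res(\delta_H(S))+\con(S)\le g$. By Lemma~\ref{le:push}, every $v\in S$ has a key contained in $Z=\delta_H(S)\cap F$. So $S\subseteq S(Z)$, and $Z$ is as required.

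$(\Leftarrow)$ Let $T$ be the set of vertices that cannot reach $A^-$ in $H-Z$. Then $S(Z)\subseteq T$, so $T$ is admissible. Also $\delta_H(T)\subseteq Z$. By~\eqref{eq:res}, we get $\out(T)+\con(T)\le\lambda+\res(Z)+\con(S(Z))\le\lambda+g$.
\end{proof}

If $A^-=\emptyset$, then $F=\emptyset$, and Lemma~\ref{le:keys} asks for a single Steiner tree computation. This recovers~\cite[Theorem~4]{BBKL}.

\subsection{The Algorithm}

Membership in XP now follows by trying all $Z\subseteq F$ with $|Z|\le g$ and applying Fact~\ref{f:steiner}. For fixed $k$ and $p$, this takes $O(n^2)$ time for each of $O(n^g)$ sets. We can do better and spend only constant time per set on average. The reason is that most of $S(Z)$ typically depends on a single arc of $Z$, and this part can be preprocessed.

\begin{theorem}\label{th:alg}
\PLB{} can be solved in time $2^{O((kp)^2)}\,n^{\max\{4,\,kp-1\}}$ for \flsr{} and in time $2^{O((kp)^2)}\,n^{\max\{5,\,kp\}}$ for \fcsr. In particular, \LB{} is in XP with respect to $|A^+|$ for both rules.
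\end{theorem}
\begin{proof}
Let $d=\max\{4,kp-1\}$. In this proof, $O(\cdot)$ hides factors $2^{O(d^2)}$. There is one root for \flsr{} and there are at most $n$ roots for \fcsr. So it suffices to decide in time $O(n^d)$ whether a given root is good. After computing $f$, we may assume that $0\le g\le kp-1\le d$.

\medskip\noindent\textbf{Preprocessing:}
We compute all keys in time $O(n^3)$ and store the lists $L(Z)$ in a table indexed by the subsets of $F$ of size at most $g$. By~\eqref{eq:size}, we have $|F|=O(n)$, the table has size $O(n^d)$, and the lists have total length $O(n)$.

Give every arc of $G$ length $0$ and every non-arc its price as length. For $B\subseteq V$ and $u,v\in V$, let $\dist_B(u,v)$ be the length of a shortest $u$--$v$ path whose interior vertices lie in $B$. For every $z\in F$, we compute all values of $\dist_B$ for $B=L(\emptyset)\cup L(\{z\})$ by the Floyd--Warshall algorithm. This takes time $O(n^4)$ in total.

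We now go through all $Z\subseteq F$ with $\res(Z)\le g$ and test whether $\con(S(Z))\le g-\res(Z)$. This is correct by Lemma~\ref{le:keys}. Note that $|Z|\le\res(Z)\le d$.

\medskip\noindent\textbf{Sets with $|Z|\le d-2$:}
There are $O(n^{d-2})$ such sets. Each is tested in time $O(n^2)$ by Fact~\ref{f:steiner}.

\medskip\noindent\textbf{Sets with $|Z|\ge d-1$:}
Here the remaining budget satisfies $g-\res(Z)\le d-|Z|\le1$. Choose $z^*\in Z$ with $|L(\{z^*\})|$ maximum, and put $B=L(\emptyset)\cup L(\{z^*\})$. Let $X$ consist of $r$, the vertices of $A^+$, and the vertices in the lists $L(Z')$ with $Z'\subseteq Z$ and $Z'\notin\{\emptyset,\{z^*\}\}$. Let $b(Z)$ be the total length of these lists. Then $S(Z)=B\cup X$, and $X$ can be listed, possibly with repetitions, in time $O(1+b(Z))$.

Write $\dist$ for distances inside $S(Z)$. The vertices of $X$ cut any path inside $S(Z)$ into segments whose interiors lie in $B$. Hence distances between vertices of $X$ equal distances in the complete digraph on $X$ with lengths $\dist_B$. With $k+1$ runs of Dijkstra's algorithm, we obtain $\dist(r,u)$ and $\dist(u,a)$ for all $u\in X$ and $a\in A^+$ in time $O((1+b(Z))^2)$.

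If the remaining budget is $0$, we check whether $\dist(r,a)=0$ for all $a\in A^+$.

If it is $1$, then $|Z|=d-1$. We have $\con(S(Z))\le1$ if and only if some $v\in S(Z)$ satisfies
\[
\dist(r,v)\le1\quad\text{and}\quad\min\{\dist(r,a),\dist(v,a)\}=0\ \text{ for all }a\in A^+.
\]
Indeed, given such a $v$, we insert the at most one non-arc on a shortest $r$--$v$ path. Conversely, we take $v=r$ if no insertion is needed, and the head of the single inserted pair otherwise. We evaluate the condition for all $v$ in time $O((1+b(Z))\,n)$, using
\[
\dist(r,v)=\min_{u\in X}\bigl(\dist(r,u)+\dist_B(u,v)\bigr),\qquad
\dist(v,a)=\min_{u\in X}\bigl(\dist_B(v,u)+\dist(u,a)\bigr).
\]

\medskip\noindent\textbf{Running time:}
We claim that for $j\in\{d-1,d\}$,
\begin{equation}\label{eq:amort}
\sum_{Z\subseteq F,\ |Z|=j}b(Z)^2=O(n^j).
\end{equation}
The number $b(Z)$ is a sum of fewer than $2^d$ terms. By the choice of $z^*$, we have $|L(\{z\})|^2\le|L(\{z\})|\cdot|L(\{z^*\})|$ for all $z\in Z$. The Cauchy--Schwarz inequality therefore gives
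\[
b(Z)^2\le2^d\Biggl(\,\sum_{z,z'\in Z,\ z\ne z'}|L(\{z\})|\cdot|L(\{z'\})|+\sum_{Z'\subseteq Z,\ |Z'|\ge2}|L(Z')|^2\Biggr).
\]
A subset of $F$ with at least two elements lies in $O(n^{j-2})$ sets $Z$ of size $j$. Moreover, by~\eqref{eq:size}, each of the two sums is $O(n^2)$ when it is taken over all of $F$. This proves~\eqref{eq:amort}.

A set of size $d$ takes time $O(1+b(Z)^2)$. Since $b(Z)=O(n)$, a set of size $d-1$ takes time $O((1+b(Z))\,n)$, which is $O((1+b(Z)^2)\,n)$. By~\eqref{eq:amort}, both contributions sum to $O(n^d)$.
\end{proof}

\subsection{Hardness}

Theorem~\ref{th:alg} shows that a reduction with small $k$ and $p$ has only the last $kp$ units of the budget to work with. We encode \LP{} in these units. The bulk of the budget is spent on a family of arc-disjoint paths that must be cut in any case. A label is bought by moving the cut further along its paths, which costs one extra unit. We use $k$ copies of the network, so that bypassing all of them by insertions costs $kp$.

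\begin{theorem}\label{th:red}
Given a network $N$ with $m\ge1$ arcs and integers $k,p\ge1$, one can construct an instance with $n=O(km)$ agents, $|A^+|=k$, $|A^-|=1$, all deletion prices $1$, and all insertion prices $p$, such that under both rules
\[
\OPT=km+\min\{kp,\lab(N)\}.
\]
The profile is constructed in time $O(n^2)$.
\end{theorem}
\begin{proof}
We may assume that no arc of $N$ leaves $\tau$: such arcs can be replaced by loops at $\sigma$. We also remove isolated vertices other than $\sigma$ and $\tau$.

We introduce agents $r$ and $a^-$, and one agent $x$ for every label $x$ that occurs in $N$. For every $i\in\{1,\dots,k\}$, we add an agent $u^i$ for each vertex $u$ of $N$, and agents $\alpha_e^i,\beta_e^i,\tilde\beta_e^i,\gamma_e^i$ for each arc $e$ of $N$. Everyone, including $r$, qualifies $r$, and $r$ qualifies $\sigma^1,\dots,\sigma^k$. For every $i$ and every arc $e=(u,v)$ with label $x$, we add the arcs of the following three paths:
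\begin{align*}
&u^i\to\alpha_e^i\to\beta_e^i\to v^i,\\
P_e^i\colon\quad&\tau^i\to\alpha_e^i\to\beta_e^i\to x\to\gamma_e^i\to a^-,\\
Q_e^i\colon\quad&\beta_e^i\to\tilde\beta_e^i\to x\to a^-.
\end{align*}
There are no other qualifications. We set $A^+=\{\tau^1,\dots,\tau^k\}$ and $A^-=\{a^-\}$. Under both rules, $r$ is the only initially socially qualified agent. The $km$ paths $P_e^i$ are pairwise arc-disjoint and share no arc with any path $Q_{e'}^{i'}$. Two paths $Q_e^i$ and $Q_{e'}^i$ are arc-disjoint if $e$ and $e'$ have different labels.

\medskip\noindent\textbf{Upper bound:}
For a set $Y$ of labels, let $W_Y$ consist of $r$, all agents $u^i$ and $\alpha_e^i$, the label agents in $Y$, and the agents $\beta_e^i,\tilde\beta_e^i$ for which $e$ has a label in $Y$. The arcs leaving $W_Y$ are:
\begin{itemize}
\item $(\alpha_e^i,\beta_e^i)$ if the label of $e$ is not in $Y$,
\item $(x,\gamma_e^i)$ if $e$ has label $x\in Y$, and
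\item $(x,a^-)$ for $x\in Y$.
\end{itemize}
Deleting them costs $km+|Y|$ and makes $a^-$ socially disqualified. If $Y$ is the label set of a $\sigma$--$\tau$ path, then all agents $\tau^i$ remain socially qualified. Alternatively, we take $Y=\emptyset$ and insert the $k$ pairs $(r,\tau^i)$, for a total cost of $km+kp$.

\medskip\noindent\textbf{Lower bound:}
Consider a successful bribery. Every $P_e^i$ leads from $A^+$ to $a^-$, so it loses an arc. This accounts for $km$ deletions. Let \emph{block} $i$ consist of all agents $u^i,\alpha_e^i,\beta_e^i$ with upper index $i$. If every block contains the head of an inserted qualification, where self-qualifications count, then the cost is at least $km+kp$.

Otherwise, some block $i$ contains no such head. None of its agents qualifies itself, so none is initially socially qualified. Take a simple path to $\tau^i$ from an initially socially qualified agent in the bribed profile. Its last entry into block $i$ uses an original arc, and so it ends in $\sigma^i$. From there on, the path uses only original arcs of the block, and it uses no arc leaving $\tau^i$. It therefore traces a $\sigma$--$\tau$ path of $N$, and $\beta_e^i$ is socially qualified for every arc $e$ of that path. Pick one such arc $e$ for each of the at least $\lab(N)$ labels on the path. Each of the corresponding paths $Q_e^i$ loses an arc as well. So there are at least $km+\lab(N)$ deletions.
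\end{proof}

For an instance $(N,d)$ of \LP, we may assume $d\le m$. If $kp=d+1$ and $\ell=km+d$, then $\OPT\le\ell$ if and only if $\lab(N)\le d$. Choosing $p=1$ or $k=1$ and using Fact~\ref{f:label}, we obtain the following.

\begin{corollary}\label{co:hard}
For both rules, \LB{} is W[SAT]-hard with respect to $|A^+|$ even if $|A^-|=1$. Moreover, \PLB{} with $|A^+|=|A^-|=1$ is NP-hard, and it is W[SAT]-hard with respect to $p$.
\end{corollary}

The reduction can be reversed, because membership in $S(Z)$ is a monotone condition on $Z$ with a short description.

\begin{theorem}\label{th:equiv}
For both rules, the following are equivalent under parameterized reductions: \LB{} with respect to $|A^+|$ or $|A^+|+|A^-|$, \PLB{} with respect to $|A^+|+p$, and \LP{} with respect to $d$. In particular, they all lie in W[P].
\end{theorem}
\begin{proof}
By Theorem~\ref{th:red}, it remains to reduce the priced problem to \LP{} with $d=kp$. We accept if some root has gap at least $kp$, and we discard all roots with negative gap. For every remaining root $r$, we build a separate part of the network between common vertices $\sigma$ and $\tau$.

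Every arc $z\in F$ owns $\res(z)$ labels, and every non-arc $e$ of $G$ owns $\rho(e)$ labels. All these labels are distinct, even if a pair plays both roles. Let $\bot$ be one more label. To \emph{join} two vertices \emph{through} a set of owners means to connect them by a new directed path whose arcs carry $\bot$ and all labels of these owners.

For every $a\in A^+$, we create a \emph{layer} with two vertices $v^{\mathrm{in}},v^{\mathrm{out}}$ for each $v\in V$. We join $v^{\mathrm{in}}$ to $v^{\mathrm{out}}$ through each key of $v$. We join $u^{\mathrm{out}}$ to $v^{\mathrm{in}}$ through $\emptyset$ if $(u,v)\in E$, and through the non-arc $(u,v)$ otherwise. The layer has entry $r^{\mathrm{in}}$ and exit $a^{\mathrm{out}}$. We put the $k$ layers in series, joining each exit through $\emptyset$ to the next entry, and the last exit to $\tau$. Finally, we connect $\sigma$ to the first entry by a path carrying $\bot$ and $kp-1-g_r$ new labels.

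A $\sigma$--$\tau$ path in this part uses either all or none of the labels of each owner. If it uses those of $Z\subseteq F$ and of a set $I$ of non-arcs, then it has $kp-g_r+\res(Z)+\rho(I)$ labels. A path using only the owners in $Z$ and $I$ exists if and only if inserting $I$ makes every $a\in A^+$ reachable from $r$ inside $S(Z)$. By Lemma~\ref{le:keys}, the part contains a path with at most $kp$ labels if and only if $r$ is good. The construction takes time $2^{O(kp)}n^{O(1)}$.
\end{proof}

We now turn to the exact exponents. A \emph{nondeterministic branching program} of size $M$ is a directed multigraph with $M$ arcs and two distinct vertices $\sigma,\tau$, in which every arc carries a literal. It is \emph{satisfiable} if some assignment makes all literals on some $\sigma$--$\tau$ path true. A Boolean formula over $\{\wedge,\vee,\neg\}$ becomes such a program of linear size by series and parallel composition. For \fcsr, the reduction below lets the choice of the root pay for one additional label.

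\begin{theorem}\label{th:tight}
Fix $k$ and $p$ with $kp\ge5$. Let $d=kp-1$ for \flsr{} and $d=kp$ for \fcsr. Suppose that, for some $0<\varepsilon\le1$, instances with $|A^+|=k$, $|A^-|=1$, deletion prices $1$, and insertion prices $p$ can be solved in time $O(n^{d-\varepsilon})$. Then:
\begin{enumerate}
\item whether $\lab(N)\le d$ can be decided in time $O(m^{d-\varepsilon})$ for networks with $m$ arcs, and
\item satisfiability of nondeterministic branching programs with $\nu$ variables and size $M$ can be decided in time $2^{(1-\varepsilon/d)\nu}M^{O(1)}$.
\end{enumerate}
\end{theorem}
\begin{proof}
For the first statement, it suffices to build an equivalent bribery instance with $O(m)$ agents in time $O(m^2)$.

\medskip\noindent\textbf{LSR:}
We use Theorem~\ref{th:red} with $\ell=km+d$.

\medskip\noindent\textbf{CSR:}
In the construction of Theorem~\ref{th:red}, we remove $r$. For every label $x$, we add an agent $r_x$ who qualifies exactly $x$ and $\sigma^1,\dots,\sigma^k$. Let $n_0$ be the number of agents so far, and set $\ell=pn_0+km+kp$. We add $\ell+1$ dummy agents, each of whom qualifies exactly the agents $r_x$. Nobody else qualifies any $r_x$. There are $O(m)$ agents in total. We claim that $\lab(N)\le kp$ if and only if $\OPT\le\ell$.

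$(\Rightarrow)$ Let $Y$ be the label set of a $\sigma$--$\tau$ path with $|Y|\le kp$, and let $x\in Y$. We make the $n_0$ non-dummy agents qualify $r_x$, which then is the only initially socially qualified agent. We delete the $km+|Y|$ arcs leaving $W_Y$, where $r_x$ takes the place of $r$. This bribery is successful and costs at most $\ell$.

$(\Leftarrow)$ After a successful bribery of cost at most $\ell$, some agent is qualified by everyone. Because of the dummy agents, it is an agent $r_x$. So $pn_0$ is spent on insertions with head $r_x$. The path $r_x\to x\to a^-$ is arc-disjoint from all paths $P_e^i$, so there are at least $km+1$ deletions. Less than $kp$ remains for other insertions. Hence some block contains no head of an insertion. Original arcs still enter block $i$ only at $\sigma^i$, so the argument from Theorem~\ref{th:red} yields at least $km+\lab(N)$ deletions. Thus $\lab(N)\le kp$.

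\medskip\noindent\textbf{Branching programs:}
Split the variables into $d$ groups of size at most $\lceil\nu/d\rceil$. The labels are the pairs of a group and an assignment to that group. The network starts with $d$ bundles of parallel arcs in series, where the $j$th bundle has one arc for each label of group $j$. The bundles are followed by the program, in which every arc is replaced by parallel arcs, one for each label that makes its literal true.

A path with at most $d$ labels uses exactly one label of each group. So it exists if and only if the program is satisfiable. The network has at most $(d+M)2^{\lceil\nu/d\rceil}$ arcs, and the second statement follows from the first.
\end{proof}

\noindent\textit{Remark.}\quad Theorem~\ref{th:tight} is an unconditional reduction. It gives a lower bound only if no such satisfiability algorithm exists. We know of none, but this remains an assumption. The other hardness results in this paper do not depend on it.

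\section{Small Budget}\label{se:budget}

The budget in Theorem~\ref{th:red} is large. We now show that the problem stays hard when the budget is a parameter too. In the reduction, insertions select edges of a graph, and deletions pay for their endpoints.

\begin{theorem}\label{th:w1}
For both rules, \LB{} is W[1]-hard with respect to $\ell+|A^+|$ even if $|A^-|=1$. Moreover, \PLB{} is W[1]-hard with respect to $\ell+p$ even if $|A^+|=|A^-|=1$.
\end{theorem}
\begin{proof}
We reduce from \textsc{Multicolored Clique}, which asks for a clique of size $h\ge2$ in a properly $h$-colored graph and is W[1]-hard with respect to $h$~\cite{Cygan}. Number the pairs of colors $1,\dots,q$, where $q=\binom h2$, and set $\ell=q+h$.

We introduce agents $r$ and $a^-$, one agent for each vertex, and one agent for each edge. Each edge agent is connected to each of its two endpoint agents by $\ell+1$ paths of length two with new midpoints. Every vertex agent qualifies $a^-$. All agents, including $r$ and the agents added below, qualify $r$. We set $A^-=\{a^-\}$, and all deletions cost $1$. The two reductions differ as follows.
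\begin{itemize}
\item[(a)] For unit prices, we add $\ell+1$ target agents for each color pair $j$. They are qualified by the edge agents of pair $j$. The set $A^+$ consists of all $q(\ell+1)$ targets.
\item[(b)] For the priced problem, we add one agent $b_j$ for each color pair $j$. It is qualified by the edge agents of pair $j$. We put $b_0=r$ and $A^+=\{b_q\}$. Inserting $(b_{j-1},e)$ for an edge agent $e$ of pair $j$ costs $1$. Every other insertion costs $\ell+1$.
\end{itemize}

$(\Rightarrow)$ Given a clique, we take its edge $e$ of each color pair $j$ and insert $(r,e)$ in case~(a) and $(b_{j-1},e)$ in case~(b). We delete the arcs from the $h$ clique vertices to $a^-$. This bribery is successful and costs $\ell$.

$(\Leftarrow)$ Consider a successful bribery of cost at most $\ell$. We claim that every color pair has a socially qualified edge agent. In case~(a), one of the $\ell+1$ targets of the pair receives no insertion, so it is qualified by such an agent. In case~(b), suppose that $b_j$ is socially qualified, where $j\ge1$. It receives no insertion, so some edge agent $e$ of pair $j$ is socially qualified. Only $b_{j-1}$ can qualify $e$, so $b_{j-1}$ is socially qualified too. The claim follows by downward induction from $j=q$.

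Choose one such edge agent for each pair. Originally, nobody qualifies an edge agent, so there are at least $q$ insertions and hence at most $h$ deletions. Every endpoint of a chosen edge is socially qualified, because one of the $\ell+1$ paths to it survives. Its arc to $a^-$ is therefore deleted. So the $\binom h2$ chosen edges have at most $h$ endpoints, and they form a clique.
\end{proof}

For the matching upper bounds, we apply Lemma~\ref{le:push} to $G$ itself. This splits a bribery into few pieces from a short list, so that reachability no longer has to be verified.

\begin{theorem}\label{th:member}
For both rules, \PLB{} is in W[1] with respect to $\ell+|A^+|$ and in W[2] with respect to $\ell$. Hence, with or without prices, the problem is W[1]-complete for the first parameter and W[2]-complete for the second.
\end{theorem}
\begin{proof}
Weight the arcs of $G$ by their prices. A \emph{piece} is a pair $(v,R)$, where $R$ is an important $v$-region of $G$ of weight at most $\ell$. By Fact~\ref{f:imp}, we can list all pieces in time $2^{O(\ell)}n^{O(1)}$. We claim that $\OPT\le\ell$ if and only if there are pieces $(v_0,R_0),\dots,(v_j,R_j)$ with $j\le\ell$, non-arcs $e_1,\dots,e_j$, and a set $C\subseteq E$ such that:
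\begin{enumerate}
\item $v_0$ is a root, and each $e_i$ leads from $R_0\cup\dots\cup R_{i-1}$ to $v_i$;
\item $\delta_G(R_i)\subseteq C$ for all $i$;
\item $c_{v_0}+\rho(C)+\sum_i\rho(e_i)\le\ell$;
\item $A^+\subseteq R_0\cup\dots\cup R_j$.
\end{enumerate}

$(\Leftarrow)$ The set $S=\bigcup_iR_i$ is admissible for $v_0$. It satisfies $\out(S)\le\rho(C)$ and $\con_{v_0}(S)\le\sum_i\rho(e_i)$. Now apply Lemma~\ref{le:root}.

$(\Rightarrow)$ Take $r$ and $S$ attaining the minimum in Lemma~\ref{le:root}. We may assume that $S$ is closed in $G$. Let $I$ be a set of non-arcs realizing $\con_r(S)$, and put $C=\delta_G(S)$ and $v_0=r$. Whenever $v_i$ has been chosen, let $R_i$ be the set of vertices reachable from $v_i$ inside $S$ in $G$. No arc of $G$ leads from $R_0\cup\dots\cup R_i$ to the rest of $S$. So, as long as this union does not contain $A^+$, some non-arc of $I$ does. We take it as $e_{i+1}$ and its head as $v_{i+1}$. No non-arc is taken twice, so the process stops after at most $\ell$ steps. By Lemma~\ref{le:push}, each $(v_i,R_i)$ is a piece and condition~2 holds. This proves the claim.

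\medskip
We express the claim over a structure whose elements are the vertices, the ordered pairs of distinct vertices, and the pieces. For $0\le c\le\ell$ and $1\le i\le\ell$, it has relations stating that:
\begin{itemize}
\item a vertex lies in $A^+$, or lies in the region of a given piece;
\item a pair has price $c$;
\item a non-arc has its tail in $R$, or has head $v$, for a given piece $(v,R)$;
\item the vertex $v$ of a piece $(v,R)$ is a root with fee $c$;
\item a given pair is the $i$th arc of $\delta_G(R)$ in a fixed order, for a given piece $(v,R)$;
\item a piece $(v,R)$ has $|\delta_G(R)|<i$.
\end{itemize}
We existentially quantify $\ell+1$ pieces, $\ell$ non-arcs, and $\ell$ members of $C$. Conditions~1--3 become a quantifier-free formula whose length depends only on $\ell$. It is a disjunction over $j$, $|C|$, the fee, and the prices, and it requires the pieces after the $j$th to equal the first piece. Condition~4 says that every vertex of $A^+$ lies in one of the $\ell+1$ pieces, which takes one universal variable. By Fact~\ref{f:logic}, the problem is in W[2].

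If $|A^+|$ is a parameter too, we add for each $a\in A^+$ a unary relation for the pieces that contain $a$. Then condition~4 is quantifier-free, and the problem is in W[1]. The matching hardness results are Theorem~\ref{th:w1} and~\cite[Theorem~3]{BBKL}.
\end{proof}

\section{Conclusion}\label{se:conc}

For the iterative rules, constructive+destructive link bribery is polynomial-time solvable when both the number of constructive targets and the insertion prices are bounded. It is NP-hard as soon as one of the two is unbounded. With unit prices, the answer to the question of Boehmer et al.~\cite{BBKL} is thus positive for XP and, unless the W-hierarchy collapses to FPT, negative for fixed-parameter tractability. In contrast to the problems classified in their paper, prices change the complexity here.

Some questions remain. We have not determined the best exponents for $kp\le4$, and we have not tried to optimize the factor $2^{O((kp)^2)}$. By Theorem~\ref{th:equiv}, locating the problem more precisely between W[SAT] and W[P] amounts to doing so for \LP. Finally, our reductions rely on one-sided qualifications. It would be interesting to study symmetric profiles, which are related to the undirected connectivity-preserving cut problem of Duan and Xu~\cite{DX}.

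\end{document}
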